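# Upper Bounds on Quantum Key Repeater Rates Based on Entanglement Distillation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Secret key generation across a chain of $m$ quantum links is considered. The links are arbitrary finite-dimensional states or channels, the intermediate stations are untrusted, and two-way public communication is unlimited. Two upper bounds on the key rate are established in terms of the distillable entanglement $E_D$. With one station, the rate is at most the joint distillable entanglement of the two links. This solves an open problem of Christandl and Ferrara, and extends the recent zero-rate theorems to all rates. With $m$ links in the same state, the rate lies between $E_D$ and $E_D+(E_C-E_D)/m$, where $E_C$ is the entanglement cost. The key rate of a long chain is therefore exactly $E_D$, and the same limit holds for channels. So over arbitrarily long distances no key repeater has a higher rate than entanglement distillation and swapping, which answers a question of Bäuml, Christandl, Horodecki and Winter. The bounds are based on a generalization of the hashing inequality and on state merging. A data-hiding private bit is worked out as an example.

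## I. Introduction

The quantum repeater was proposed in 1998 [1]. Each link of a chain is distilled into maximally entangled pairs, and the pairs are joined by entanglement swapping. Alice and Bob, at the two ends, obtain a key that is secret even from the stations in between. Its rate is the smallest distillable entanglement among the links.

On a single link, key can be far more plentiful than distillable entanglement. Some states with positive partial transpose (PPT) have $E_D=0$ and still yield key [2]. Bäuml, Christandl, Horodecki and Winter [3] therefore introduced the *key repeater rate* $R$, and asked whether key can be carried to arbitrary distances by a method better than distillation and swapping.

Several limitations are known. In [3], PPT states with a large key rate and a small repeater rate were found; see [5] for channels. It was also shown in [3] that $R(\rho_1,\rho_2)\le\frac12E_C(\rho_1)+\frac12E_D(\rho_2)$ when the communication on the first link is one-way. Christandl and Ferrara [4] obtained the one-way version of

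$$R(\rho_1,\rho_2)\le E_D(\rho_1\otimes\rho_2)\tag{1}$$

for key-correlated states, one of which becomes separable when its key is measured. They left open whether (1) holds for all states and all two-way protocols.

The case of zero rate was settled recently, following the counterexample to the PPT-squared conjecture [6]. Two PPT links repeat no key [7], [8]. More generally, Blakaj, Theurer and Horodecki [8] proved (1) when its right side is zero. Das, Bäuml and Horodecki [9] gave versions for PPT channels and networks. As far as we know, (1) has remained open for positive right side, and the rate of a long chain has not been determined.

In this paper both questions are answered. First, we prove (1) for all states and for adaptively used channels. With identical links, a key repeater can thus at most double the rate of an ordinary repeater. Secondly, we prove

$$R(\rho_1,\dots,\rho_m)\le\frac1m\Big(E_C(\rho_1)+\sum_{i=2}^mE_D(\rho_i)\Big).\tag{2}$$

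For $m=2$ this removes the one-way restriction from the bound of [3]. For identical links and $m\to\infty$ it meets the rate of the ordinary repeater.

The method is to convert any feasible key repeater into a distillation protocol. The two ends of one link can simulate the rest of the chain, including the environments of the other links. What they obtain is the final state of the repeater, with part of the eavesdropper's system in their own hands. Entanglement is extracted from this state in two ways.

- With one station, we use the two links together. The station can shuffle many copies so that the links behave as if they had carried any correlated input with the correct marginals. For a suitable input, every key bit becomes one bit of coherent information.
- With many stations, we use each link alone. Alice's system is sent across the link and back by state merging. This gains one ebit per key bit and loses a conditional mutual information. The losses telescope along the chain, so their total does not grow with $m$.

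Section II gives the model and the known results that are needed. Section III generalizes the hashing inequality. Section IV applies it to one station and treats an example. Section V studies distillation with borrowed entanglement, which leads to the bound for general chains in Section VI. Section VII concludes, and the longer proofs are in the appendices.

## II. Definitions, Notations and Some Known Results

All systems are finite-dimensional, and logarithms have base 2. We write $\operatorname{dist}(\rho,\sigma)=\frac12\|\rho-\sigma\|_1$, and $\Phi_D$ for the maximally entangled state of rank $D$. LOCC stands for local operations and classical communication.

A *link* $\mathcal N$ is a bipartite state, of which each use supplies one copy, or a channel from one of its ends to the other. A chain has nodes $0,\dots,m$, with link $\mathcal N_i$ between nodes $i-1$ and $i$. Node $0$ is Alice and node $m$ is Bob. When $m=2$, the station is called Charlie.

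A protocol of length $n$ is a finite sequence of local instruments, public announcements and uses of the links. The order may be adaptive, and each link is used at most $n$ times. At the end the stations are traced out. Alice holds a system $A$ and Bob a system $B$, each made of a $K$-dimensional key register and a shield. The target is a *private state* [2],

$$\gamma=\frac1K\sum_{x,y=1}^K|xx\rangle\langle yy|\otimes U_x\sigma U_y^\dagger ,$$

where $\sigma$ is a state of the two shields and the $U_x$ are unitaries on them. Its key is secret from anyone holding the purification, and hence from the stations. The projector

$$\Pi=\frac1K\sum_{x,y}|xx\rangle\langle yy|\otimes U_xU_y^\dagger$$

satisfies $\operatorname{Tr}\Pi\gamma=1$.

**Definition 1** ([3], [5]). An *$(n,K,\epsilon)$ protocol* is a protocol of length $n$ whose output is within distance $\epsilon$ of such a $\gamma$. A rate is *feasible* if it is the limit of $\frac1n\log K$ along a sequence of protocols with $n\to\infty$ and $\epsilon\to0$. The *key repeater rate* $R(\mathcal N_1,\dots,\mathcal N_m)$ is the supremum of the feasible rates.

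The following notation is used.

- $E_D(\mathcal N)$ is defined in the same way, with $m=1$ and target $\Phi_K$. For a channel, it is the two-way assisted quantum capacity.
- In $E_D(\mathcal N_1\otimes\mathcal N_2)$, one party is Charlie. The other, called Dave, holds the ends of both Alice and Bob.
- $c(\mathcal N)$ is the entanglement cost $E_C$ if $\mathcal N$ is a state, and the logarithm of the input dimension if $\mathcal N$ is a channel. By entanglement dilution or teleportation, $n$ uses of $\mathcal N$ can be replaced by LOCC and $n(c(\mathcal N)+o(1))$ ebits, with vanishing error.

Distillation and swapping give $R\ge\min_iE_D(\mathcal N_i)$.

### A. Known results on distillation

**(F1) Hashing** [10]. A state on $UV$ has $E_D\ge-S(U|V)$. The right side is called the coherent information.

**(F2) State merging** [11]. Take $N$ copies of a pure state on $UVW$, with $U$ at a sender and $V$ at a receiver, and $eN$ ebits, where $e>|S(U|V)|$. By LOCC, the copies of $U$ can be moved to the receiver, leaving $(e-S(U|V)-o(1))N$ ebits. The state of all copies of $UVW$ is preserved up to vanishing error.

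**(F3) Continuity** [12]. If $\operatorname{dist}(\rho,\sigma)\le\delta\le1$, then $|S(U|V)_\rho-S(U|V)_\sigma|\le2\delta\log\dim U+2$.

**(F4) Distillability** [13]. If $\operatorname{Tr}\Phi_M\omega>1/M$, then $E_D(\omega)>0$.

**(F5) Averaging.** Suppose that $n$ uses of $\mathcal N$ and LOCC give a public outcome $t$ with probability $p_t$, leaving the state $\xi^t$. By repeating, sorting by $t$ and distilling, one gets
$$\sum_tp_tE_D(\xi^t)\le nE_D(\mathcal N).$$
Suppose two links are processed independently, and $t$ has probability $p_t$ on each. Then pairing equal outcomes gives
$$\sum_tp_tE_D(\xi_1^t\otimes\xi_2^t)\le nE_D(\mathcal N_1\otimes\mathcal N_2).$$
Any outcomes may be omitted from these sums.

### B. Simulating the chain on one link

Let $E_i$ be the environment of all uses of link $i$. Write $E=E_1\cdots E_m$, $E_{<i}=E_1\cdots E_{i-1}$, and similarly $E_{\le i}$ and $E_{>i}$.

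**Lemma 1.** *For every $(n,K,\epsilon)$ protocol there are probabilities $p_t$ and pure states $\psi^t$ on $AEB$ with the following properties.*

*i) The numbers $\delta_t=\sqrt{1-\langle\psi^t|\Pi|\psi^t\rangle}$ satisfy $\sum_tp_t\delta_t\le\sqrt\epsilon$.*

*ii) For each $i$, the two ends of link $i$ can use that link $n$ times and obtain, with probability $p_t$, the public outcome $t$ and the state $\xi_i^t=\operatorname{Tr}_{E_i}\psi^t$. The left end holds $AE_{<i}$ and the right end holds $E_{>i}B$.*

*iii) If link 1 is replaced by a single copy of $\Phi_D$, then $E_1$ is trivial and $S(A)_{\psi^t}\le\log D$.*

*Proof.* Add dummy uses so that each link is used exactly $n$ times. Refine every instrument so that each outcome has one Kraus operator and is announced. Later steps ignore the extra information. Let every discarded system, including the final systems of the stations, be measured in a basis with the outcome announced. None of this changes the average output on $AB$. Given the full transcript $t$, the state $\psi^t$ of $AEB$ is pure.

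The average output passes the test $\Pi$ with probability at least $1-\epsilon$. So i) follows from concavity of the square root.

For ii), the left end plays all nodes to the left of link $i$. It runs the links between them as isometries and keeps their environments. The right end does the same on its side.

For iii), every Kraus operator and every use of links $2,\dots,m$ acts on one side of the cut between Alice and everything else. The Schmidt rank across this cut stays at most $D$. ∎

## III. Generalizing the Hashing Inequality

Let $F=AE_1$ and $G=BE_2$. Consider a state $\Gamma$ on some copies of $F$ and $G$. Purify it with a system held by Charlie, give all copies of $A$ and $B$ to Dave, and trace out all copies of $E_1$ and $E_2$. Denote the resulting bipartite state by $\xi[\Gamma]$. It is unique up to an isometry on Charlie's side. Its coherent information from Charlie to Dave is

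$$I(\Gamma)=S(\text{all copies of }A,B)_\Gamma-S(\text{all copies of }E_1,E_2)_\Gamma .$$

For states $\alpha$ on $F$ and $\beta$ on $G$, hashing gives $E_D(\xi[\alpha]\otimes\xi[\beta])\ge I(\alpha\otimes\beta)$. The product on the right can be replaced by any coupling.

**Theorem 1.** *Let $\Theta$ be any state on $FG$ with marginals $\alpha$ and $\beta$. Then*
$$E_D(\xi[\alpha]\otimes\xi[\beta])\ge I(\Theta)=S(AB)_\Theta-S(E_1E_2)_\Theta .$$

*Proof.* The outline is as follows, and the full proof is in Appendix A.

Take $M$ copies of $\Theta$, and permute the copies of $F$ and of $G$ independently. If the result were close to $(\alpha\otimes\beta)^{\otimes M}$, Charlie could produce $\xi[\Theta]^{\otimes M}$ by Uhlmann's theorem and announce the permutations. In general it is not close, because the fluctuations on the two sides remain correlated. We mask this correlation with $o(M)$ buffer copies whose composition varies widely. Many such buffered pools can be prepared from $\xi[\alpha]$ and $\xi[\beta]$ at full rate, with a small error on each pool. Hashing tolerates these errors. ∎

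**Remark 1.** Hiding a system among permuted copies is the idea of port-based teleportation [14] and of convex splitting [15]; see also [17]. Blocks containing a uniformly random number of copies of a given state are used in [16], which relates two-way channel capacities to state distillation. Our buffers are of the same kind. The proof in Appendix A does not rely on the results of these papers.

## IV. Upper Bound When There Is One Station

Let $m=2$. For a pure state $\psi$ on $AE_1E_2B$, put $\alpha=\psi_{AE_1}$ and $\beta=\psi_{BE_2}$. The two states in Lemma 1 ii) are then $\xi[\alpha]$ and $\xi[\beta]$.

Suppose first that $\psi_{AB}$ is exactly private, and let $\Theta$ be $\psi$ with its key dephased. Each of $A$ and $B$ has a copy of the key, so the marginals of $\Theta$ are still $\alpha$ and $\beta$. Dephasing leaves $S(E_1E_2)$ unchanged and raises $S(AB)$ by $\log K$. Hence $I(\Theta)=\log K$. The next lemma makes this robust, with constants that do not depend on the shields.

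**Lemma 2.** *Let $\delta=\sqrt{1-\langle\psi|\Pi|\psi\rangle}$. Then*
$$E_D(\xi[\alpha]\otimes\xi[\beta])\ge(1-16\delta)\log K-1.$$

*Proof.* See Appendix B. ∎

Lemmas 1 and 2 together give the first main theorem.

**Theorem 2.** *Every $(n,K,\epsilon)$ protocol on two links satisfies*
$$(1-16\sqrt\epsilon)\log K\le nE_D(\mathcal N_1\otimes\mathcal N_2)+1 .$$
*Consequently $R(\mathcal N_1,\mathcal N_2)\le E_D(\mathcal N_1\otimes\mathcal N_2)$.*

*Proof.* Charlie and Dave run the simulations of Lemma 1 ii) independently on the two links. By (F5), Lemma 2 and Lemma 1 i),
$$nE_D(\mathcal N_1\otimes\mathcal N_2)\ge\sum_tp_tE_D(\xi_1^t\otimes\xi_2^t)\ge(1-16\sqrt\epsilon)\log K-1 .$$
Divide by $n$, and let $n\to\infty$ and $\epsilon\to0$. ∎

**Corollary 1.** *If both links equal $\mathcal N$, with the same end at the station, then*
$$E_D(\mathcal N)\le R(\mathcal N,\mathcal N)\le2E_D(\mathcal N).$$

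**Remark 2.** In a longer chain, choose any two links $i<j$. Merge the nodes left of link $i$ with Alice, the nodes right of link $j$ with Bob, and the remaining nodes into one station. This cannot lower the rate. So $R\le E_D(\mathcal N_i\otimes\mathcal N_j)$, with the inner ends held by one party.

**Example: a data-hiding private bit.** Let $\sigma_+$ and $\sigma_-$ be the normalized projectors onto the symmetric and antisymmetric subspaces of $\mathbb C^d\otimes\mathbb C^d$. Let $\phi_\pm$ be the Bell states $(|00\rangle\pm|11\rangle)/\sqrt2$. The state

$$\gamma_d=\tfrac12\big(1+\tfrac1d\big)\,\phi_+\otimes\sigma_++\tfrac12\big(1-\tfrac1d\big)\,\phi_-\otimes\sigma_-$$

is a private bit [2], so one link yields at least one key bit per copy. Its logarithmic negativity gives $E_D(\gamma_d)\le\log(1+1/d)$ [4]. By Corollary 1,

$$R(\gamma_d,\gamma_d)\le2\log(1+1/d),$$

which tends to zero as $d$ grows. This bound was proved in [4] for one-way communication from the station. It now holds for all protocols.

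## V. Distillation with Borrowed Entanglement

State merging can consume ebits at an intermediate step. The following lemma shows that they may be borrowed freely. Its first case is the recycling argument behind the breeding protocol [19]. A corresponding identity for channels is stated in [9].

**Lemma 3.** *For every state $\xi$ and integer $e\ge0$, we have $E_D(\xi\otimes\Phi_{2^e})\le E_D(\xi)+e$.*

*Proof.* Let $e+g$ be achievable from $\xi\otimes\Phi_{2^e}$, with $g>0$. We show that $g\le E_D(\xi)$.

Suppose $E_D(\xi)>0$. Spend $aN$ copies, with $a$ a constant, to distill $eN$ ebits. Then run $\ell$ rounds. Each round takes $N$ fresh copies and $eN$ ebits, returns $(e+g-o(1))N$ ebits, and passes $eN$ of them on. For fixed $\ell$, the total error vanishes as $N\to\infty$. The rate is at least $\ell g/(\ell+a)$, which tends to $g$.

Suppose instead that $E_D(\xi)=0$. Put $D=2^{eN}$. The separable state $\tau=\frac1D\sum_j|jj\rangle\langle jj|$ satisfies $\Phi_D\le D\tau$. Run the protocol with $\tau$ in place of $\Phi_D$. Its output has overlap at least $(1-o(1))/D$ with $\Phi_M$, where $\log M=(e+g-o(1))N$. For large $N$ this exceeds $1/M$. Then $E_D(\xi)>0$ by (F4), a contradiction. ∎

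We now send Alice's system across link $i$, and recover entanglement from what she leaves behind.

**Lemma 4.** *Let $\psi$ be a pure state on $AEB$, and let $\xi_i=\operatorname{Tr}_{E_i}\psi$, split as $AE_{<i}:E_{>i}B$. Let $Y$ be the outcome of any measurement on $B$. Then*
$$E_D(\xi_i)\ge S(A|E_{\le i})-S(A|E_{<i}Y).$$

*Proof.* Let $\xi'$ be the same state with $A$ held by the right end. By purity, $S(A|E_{>i}B)=-S(A|E_{\le i})$. Merging $A$ to the right by (F2) gives, for a large enough integer $e$,
$$E_D(\xi_i\otimes\Phi_{2^e})\ge e+S(A|E_{\le i})+E_D(\xi').$$
Starting from $\xi'$, the right end measures $B$, announces $Y$, and keeps only $A$. The left end then holds $E_{<i}Y$. By (F1), $E_D(\xi')\ge-S(A|E_{<i}Y)$. Lemma 3 removes $e$ from both sides. ∎

The bound equals $I(A:Y|E_{<i})-I(A:E_i|E_{<i})$. The first term is the gain from the key, and the second is the loss caused by the environment of link $i$.

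## VI. A General Upper Bound Based on State Merging

Let $X$ and $Y$ be the outcomes of measuring the key registers of $A$ and $B$. For a pure state $\psi$ on $AEB$, define

$$k(\psi)=S(Y|E)-S(Y|X).$$

We first add up Lemma 4 along the chain. The use of the chain rule is the same as in the monogamy of squashed entanglement [20].

**Lemma 5.** *If $m\ge2$ and $E_1$ is trivial, then*
$$S(A)+\sum_{i=2}^mE_D(\xi_i)\ge m\,k(\psi).$$

*Proof.* Since $E_1$ is trivial, (F1) gives $E_D(\xi_2)\ge-S(A|E_{>2}B)=S(A|E_{\le2})$. Use Lemma 4 for $i\ge3$ and regroup the terms:

$$\sum_{i=2}^mE_D(\xi_i)\ge S(A|E)+\sum_{i=2}^{m-1}I(A:Y|E_{\le i}).\tag{3}$$

For every subsystem $E'$ of $E$, including the trivial one, data processing gives

$$I(A:Y|E')\ge I(X:Y|E')=S(Y|E')-S(Y|XE')\ge k(\psi).\tag{4}$$

So the sum on the right of (3) is at least $(m-2)k(\psi)$.

By purity, $S(A|E)=I(A:B)-S(A)$. It remains to show that $I(A:B)\ge2k(\psi)$. Copy Alice's key coherently into a register $\hat X$. This is a local isometry, and the new state of $\hat XABE$ is pure. In that state $I(A:B|\hat X)=I(A:B|E)$. Hence the original mutual information equals
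$$I(\hat XA:B)=I(\hat X:B)+I(A:B|E)\ge I(X:Y)+I(X:Y|E).$$
By (4), this is at least $2k(\psi)$. ∎

The second main theorem follows.

**Theorem 3.** *For every chain with $m\ge2$,*
$$R(\mathcal N_1,\dots,\mathcal N_m)\le\frac1m\Big(c(\mathcal N_1)+\sum_{i=2}^mE_D(\mathcal N_i)\Big).$$

*Proof.* Take a sequence of $(n,K,\epsilon)$ protocols with $n\to\infty$ and $\epsilon\to0$. Replace the uses of link 1 by LOCC and one copy of $\Phi_D$, where $\log D=n(c(\mathcal N_1)+o(1))$. The error still tends to zero, and we again call it $\epsilon$. Apply Lemma 1 to the modified protocol.

We claim that

$$k(\psi^t)\ge(1-3\delta_t)\log K-3 .\tag{5}$$

If $\delta_t=1$, this follows from $k\ge-\log K$. Otherwise, normalize $\Pi|\psi^t\rangle$. The result is at distance $\delta_t$ from $\psi^t$, and it has the form $K^{-1/2}\sum_x|xx\rangle\otimes U_x|\chi\rangle$. In this state $X=Y$, and $Y$ is uniform and independent of $E$. For $\psi^t$, (F3) therefore gives $S(Y|E)\ge(1-2\delta_t)\log K-2$. Also $\Pr(X\ne Y)\le\delta_t$, so Fano's inequality gives $S(Y|X)\le\delta_t\log K+1$. This proves (5).

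Now apply Lemma 5 to each $\psi^t$ and average over $t$. By Lemma 1, (F5) and (5),

$$\log D+n\sum_{i=2}^mE_D(\mathcal N_i)\ge m\big[(1-3\sqrt\epsilon)\log K-3\big].$$

Divide by $mn$ and pass to the limit. ∎

**Corollary 2.** *Let $R_m(\mathcal N)$ be the key repeater rate of $m\ge2$ links equal to $\mathcal N$, in any orientations. Then*
$$E_D(\mathcal N)\le R_m(\mathcal N)\le E_D(\mathcal N)+\frac{c(\mathcal N)-E_D(\mathcal N)}m .$$
*In particular, $\lim_{m\to\infty}R_m(\mathcal N)=E_D(\mathcal N)$.*

### A. Discussion on Theorem 3

The bound is tight for every $m$ when all links are the same pure state, since $E_C=E_D$ in that case. For a channel, Corollary 2 says that the secret key capacity of a long untrusted chain is the two-way assisted quantum capacity of one hop. This is so however large the secret key capacity of that hop may be.

Theorems 2 and 3 are useful in different regimes. Theorem 2 has no term involving the cost or the dimension, and is the better one when $E_D$ is small compared with $c(\mathcal N)/m$. Theorem 3 has the exact leading constant.

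In the example of Section IV, $\sigma_+$ is separable and $\sigma_-$ is a mixture of two-qubit singlets. Hence $E_C(\gamma_d)\le\frac32-\frac1{2d}$, and

$$R_m(\gamma_d)\le\frac1m\Big(\frac32-\frac1{2d}\Big)+\Big(1-\frac1m\Big)\log\Big(1+\frac1d\Big).$$

For $d=2$ and one station this is below $0.92$, while Corollary 1 gives about $1.17$. So even with two-qubit shields, a perfect private bit cannot be repeated at full rate.

## VII. Concluding Remarks

Every key repeater can be converted into an entanglement distillation protocol on its links. With one station this proves the inequality proposed in [4]. With many stations it shows that distillation and swapping achieve the optimal key rate.

Some questions are not settled here. For two identical links, we place $R$ between $E_D$ and $2E_D$, but do not decide whether $R>E_D$ can occur. The bounds concern vanishing error, and no strong converse is claimed. The links are assumed to be finite-dimensional.

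## Appendix A: Proof of Theorem 1

Restrict $F$ and $G$ to the supports of $\alpha$ and $\beta$. The state $\Theta$ is supported on their tensor product.

Let $\mathcal T$ be the channel that applies a uniformly random permutation to all copies of $F$, and an independent one to all copies of $G$. It does not increase the trace norm. Its output is unchanged if some of the copies are permuted beforehand.

### A. Steering by permutations

**Lemma 6.** *If $\operatorname{dist}(\tau,\mathcal T(\Gamma))\le\eta$, then an LOCC channel takes $\xi[\tau]$ to within distance $\sqrt{2\eta}$ of $\xi[\Gamma]$, for any prescribed purification $|\Gamma\rangle$.*

*Proof.* Let $\pi$ range over the pairs of permutations. The normalized vector proportional to $\sum_\pi|\pi\rangle\otimes\pi|\Gamma\rangle$ purifies $\mathcal T(\Gamma)$, with $|\pi\rangle$ held by Charlie. The root fidelity of $\tau$ and $\mathcal T(\Gamma)$ is at least $1-\eta$. By Uhlmann's theorem, a channel on Charlie's side takes the purification of $\tau$ to within distance $\sqrt{2\eta}$ of this vector.

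Charlie then measures $\pi$ and announces it. Dave undoes $\pi$ on the copies of $A$ and $B$. Undoing it on the environments as well would restore $|\Gamma\rangle$, and this last step has no effect once the environments are traced out. ∎

### B. Buffers

Choose a basis $H_1,\dots,H_a$ of the traceless Hermitian operators on $F$, scaled so that all $\alpha_{j,\pm}=\alpha\pm H_j$ are states. For an integer $W\ge1$, define a state $J_j$ on $W$ copies of $F$ as follows. Draw $w$ uniformly from $\{0,\dots,W\}$. Put $\alpha_{j,+}$ on a uniformly random set of $w$ copies, and $\alpha_{j,-}$ on the others. Let $J=\bigotimes_jJ_j$. Define $H'_l$, $J'_l$ and $J'$ in the same way for $G$ and $\beta$.

**Lemma 7.** *There is a constant $c_0$, independent of $M$ and $W$, such that*
$$\big\|\mathcal T(J\otimes J'\otimes\Theta^{\otimes M})-\mathcal T(J\otimes J'\otimes(\alpha\otimes\beta)^{\otimes M})\big\|_1\le c_0M/W^2 .$$

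*Proof.* Let $S_w$ be the symmetrized state of $W+1$ copies, with $w$ factors $\alpha_{j,+}$ and all other factors $\alpha_{j,-}$. Then

$$\mathcal T(J_j\otimes\alpha_{j,+})=\frac1{W+1}\sum_{w=1}^{W+1}S_w,\qquad\mathcal T(J_j\otimes\alpha_{j,-})=\frac1{W+1}\sum_{w=0}^{W}S_w .$$

Since $H_j=\frac12(\alpha_{j,+}-\alpha_{j,-})$, we get $\|\mathcal T(J_j\otimes H_j)\|_1\le1/(W+1)$. The same holds for $J'_l\otimes H'_l$.

Both partial traces of $\Theta-\alpha\otimes\beta$ vanish, so it equals $\sum_{j,l}c_{jl}H_j\otimes H'_l$ for some real $c_{jl}$. Replace the $M$ copies of $\Theta$ by $\alpha\otimes\beta$ one at a time. Before $\mathcal T$ is applied, each of the $M$ differences is a sum of terms
$$c_{jl}\,(J_j\otimes H_j)\otimes(J'_l\otimes H'_l)\otimes(\text{a state}).$$
We may first symmetrize within each of the first two brackets. So the image of this term under $\mathcal T$ has trace norm at most $|c_{jl}|/(W+1)^2$. Take $c_0=\sum_{j,l}|c_{jl}|$. ∎

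### C. Preparing many pools

A *pool* is the state $P=\mathcal T(J\otimes\alpha^{\otimes M})$ on $N=M+aW$ copies of $F$. Let $\mathcal L$ consist of the labels $(j,\pm)$ and a label $0$, with $\alpha_0=\alpha$. Then

$$P=\sum_{s\in\mathcal L^N}Q(s)\,\alpha_s$$

for a probability distribution $Q$, where $\alpha_s$ is the product state with labels $s$.

The *type* $y(s)\in\mathbb Z^{\mathcal L}$ counts the occurrences of each label in $s$. Its mean under $Q$ is $Nr$, where $r_0=M/N$ and $r_{j,\pm}=W/(2N)$. All entries of $r$ are positive, and $\sum_hr_h\alpha_h=\alpha$.

Fix a purification $|\varphi_h\rangle$ of each $\alpha_h$, and let $|\varphi_s\rangle$ be the corresponding product. We purify $P$ by
$$|P\rangle=\sum_s\sqrt{Q(s)}\,|s\rangle|\varphi_s\rangle,$$
with the label register held by Charlie. For $\theta\in\mathbb R^{\mathcal L}$, let $V_\theta|s\rangle=e^{i\theta\cdot y(s)}|s\rangle$ and $\xi_\theta=V_\theta\,\xi[P]\,V_\theta^\dagger$.

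**Lemma 8.** *Fix $M$ and $W$, and let $\ell\to\infty$. From $n=N\ell+\lceil\ell^{2/3}\rceil$ copies of $\xi[\alpha]$, LOCC produces a state within distance $o(1)$ of*
$$\sum_\theta\mu_\ell(\theta)\,\xi_\theta^{\otimes\ell}.$$
*Here $\mu_\ell$ is a distribution on at most $(2n+1)^{|\mathcal L|}$ points, and $\xi_\theta\to\xi[P]$ in $\mu_\ell$-probability.*

*Proof.* Let $\mathbf s=(s_1,\dots,s_\ell)$ be independent samples of $Q$. Write $Q(\mathbf s)$ for their joint probability and $y(\mathbf s)$ for their total type. Independently, let $z$ be the type of $n$ i.i.d. labels drawn from $r$, and let $b(z)$ be its distribution.

Put $u=z-y(\mathbf s)$ and $n'=\lceil\ell^{2/3}\rceil$. The entries of $u$ sum to $n'$. Its mean is $n'r$, and each entry has variance $O(\ell)$. By Chebyshev's inequality, $u\ge0$ with probability $1-o(1)$.

For $u\ge0$, let $|w_u\rangle$ be the normalized sum of $|s\rangle|\varphi_s\rangle$ over all strings $s$ of length $n'$ and type $u$. For the finitely many other values of $u$, let $|w_u\rangle=|u\rangle|\varphi_0\rangle^{\otimes n'}$, where the $|u\rangle$ are new basis vectors of the label register. Define

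$$|\Gamma\rangle=\sum_{\mathbf s,z}\sqrt{Q(\mathbf s)b(z)}\;|\mathbf s\rangle|\varphi_{\mathbf s}\rangle\otimes|w_{z-y(\mathbf s)}\rangle ,$$

and let $\Gamma$ be its marginal on the $n$ copies of $F$.

Different pairs $(\mathbf s,z)$ have orthogonal labels, so $\Gamma$ is a mixture over these pairs. If $u\ge0$, then $\mathcal T$ maps the corresponding component to the uniform mixture of all product states of type $z$. Averaging that mixture over $b$ gives exactly $\alpha^{\otimes n}$. Therefore $\operatorname{dist}(\alpha^{\otimes n},\mathcal T(\Gamma))=o(1)$. By Lemma 6, the parties can produce $\xi[\Gamma]$ with error $o(1)$.

They now discard their parts of the factor $|w_u\rangle$. Since the $|w_u\rangle$ are orthonormal, the state of the first factor is

$$\sum_{\mathbf s,\mathbf s'}\sqrt{Q(\mathbf s)Q(\mathbf s')}\;\kappa\big(y(\mathbf s)-y(\mathbf s')\big)\,|\mathbf s,\varphi_{\mathbf s}\rangle\langle\mathbf s',\varphi_{\mathbf s'}|,\qquad\kappa(v)=\sum_z\sqrt{b(z)b(z-v)} .\tag{6}$$

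Let $q=2n+1$. For $\theta\in\frac{2\pi}q\{0,\dots,q-1\}^{\mathcal L}$, set

$$\mu_\ell(\theta)=q^{-|\mathcal L|}\Big|\sum_z\sqrt{b(z)}\,e^{-i\theta\cdot z}\Big|^2 .$$

By orthogonality of characters, $\sum_\theta\mu_\ell(\theta)e^{i\theta\cdot v}=\kappa(v)$ for all integer vectors $v$ with entries in $[-n,n]$. Taking $v=0$ shows that $\mu_\ell$ is a distribution. So (6) equals $\sum_\theta\mu_\ell(\theta)(V_\theta|P\rangle\langle P|V_\theta^\dagger)^{\otimes\ell}$. Tracing out the environments gives the stated form.

Finally, fix an integer vector $v$ whose entries sum to zero. Since $z/n\to r$ in probability, the multinomial formula gives $b(z-v)/b(z)\to1$ in probability. Now $\kappa(v)$ is the mean of $\sqrt{b(z-v)/b(z)}$, and it is at most 1 by Cauchy–Schwarz. Hence $\kappa(v)\to1$. It follows that

$$\sum_\theta\mu_\ell(\theta)\,|\langle P|V_\theta|P\rangle|^2=\sum_{s,s'\in\mathcal L^N}Q(s)Q(s')\,\kappa\big(y(s)-y(s')\big)\to1 .$$

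This proves the convergence of $\xi_\theta$. ∎

### D. Completion of the proof

Take $W=\lceil M^{2/3}\rceil$, and let $P'=\mathcal T(J'\otimes\beta^{\otimes M})$ be the pool for $G$. By Lemma 7, $P\otimes P'$ is within distance $O(M^{-1/3})$ of $\mathcal T(J\otimes J'\otimes\Theta^{\otimes M})$.

Apply Lemma 6 and discard the buffers. This gives an LOCC channel $\Lambda$ such that $\zeta=\Lambda(\xi[P]\otimes\xi[P'])$ is within distance $O(M^{-1/6})$ of $\xi[\Theta]^{\otimes M}$. Write $I_c$ for the coherent information from Charlie to Dave. By (F3),

$$I_c(\zeta)\ge M\,I(\Theta)-o(M).\tag{7}$$

Now fix $M$. Apply Lemma 8 to $\xi[\alpha]$ and to $\xi[\beta]$, and apply $\Lambda$ to each of the $\ell$ pairs of pools. The output is within distance $o(1)$ of a mixture of states $\zeta_{\theta,\theta'}^{\otimes\ell}$. The mixture has polynomially many terms in $\ell$, and $\zeta_{\theta,\theta'}\to\zeta$ in probability.

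The entropy of a mixture is at least the average entropy, and exceeds it by at most the logarithm of the number of terms. Together with (F3), this shows that the output has coherent information at least $\ell I_c(\zeta)-o(\ell)$.

The procedure uses at most $\ell(M+O(W))+o(\ell)$ copies of $\xi[\alpha]\otimes\xi[\beta]$. Letting $\ell\to\infty$, (F1) and (F5) give

$$(M+O(W))\,E_D(\xi[\alpha]\otimes\xi[\beta])\ge I_c(\zeta).$$

Substitute (7), divide by $M$, and let $M\to\infty$. ∎

## Appendix B: Proof of Lemma 2

We may assume $\delta<1/16$. The normalization of $\Pi|\psi\rangle$ has the form
$$|\tilde\psi\rangle=K^{-1/2}\sum_x|xx\rangle\otimes U_x|\chi\rangle,$$
where $\chi$ is a state of the shields and $E_1E_2$. Its distance from $\psi$ is $\delta$. So its marginals $\tilde\alpha$ on $F$ and $\tilde\beta$ on $G$ are within $\delta$ of $\alpha$ and $\beta$. Add a $K$-dimensional register $C$ and define

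$$|v\rangle=K^{-1/2}\sum_x|x\rangle_C|xx\rangle\otimes U_x|\chi\rangle .$$

Tracing out either key register already dephases $x$. Hence $v$ also has the marginals $\tilde\alpha$ and $\tilde\beta$.

### A. Correcting the marginals

We use a construction of Datta and Renner [18]. Let $\Delta$ be the positive part of $\tilde\alpha-\alpha$, so that $\operatorname{Tr}\Delta\le\delta$. Put $H=\alpha+\Delta\ge\tilde\alpha$ and $Z=\alpha^{1/2}H^{-1/2}$, with the inverse taken on the support. Then $Z$ is a contraction, and $Z\tilde\alpha Z^\dagger\le ZHZ^\dagger=\alpha$.

Write $\operatorname{Re}Z=\frac12(Z+Z^\dagger)$. Since $\mathbb 1-\operatorname{Re}Z\ge0$ and $H^{1/2}\ge\alpha^{1/2}$,

$$1-\operatorname{Re}\operatorname{Tr}Z\tilde\alpha\le\operatorname{Tr}(\mathbb 1-\operatorname{Re}Z)H=1+\operatorname{Tr}\Delta-\operatorname{Tr}\alpha^{1/2}H^{1/2}\le\delta .$$

Define $Z'$ on $G$ in the same way, and let $|v_0\rangle=(Z\otimes Z')|v\rangle$. Write $Z^\dagger v=v+f$ and $Z'v=v+g$. The last inequality shows that $\operatorname{Re}\langle v|f\rangle$ and $\operatorname{Re}\langle v|g\rangle$ are at least $-\delta$. As $Z$ and $Z'$ are contractions, it also gives $\|f\|^2,\|g\|^2\le2\delta$. Therefore

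$$\operatorname{Re}\langle v|v_0\rangle=\operatorname{Re}\langle v+f|v+g\rangle\ge1-4\delta .\tag{8}$$

Put $p=\langle v_0|v_0\rangle\le1$, $\omega=|v_0\rangle\langle v_0|/p$ and $\Theta=\operatorname{Tr}_C\omega$. Then $p\,\Theta_F\le Z\tilde\alpha Z^\dagger\le\alpha$, and likewise $p\,\Theta_G\le\beta$.

Charlie holds a purification of $\alpha$. So he has a two-outcome measurement that turns $\xi[\alpha]$ into $\xi[\Theta_F]$ with probability $p$. The same is true for $\beta$. By (F5) and Theorem 1,

$$E_D(\xi[\alpha]\otimes\xi[\beta])\ge p\,I(\Theta).\tag{9}$$

### B. Bounding the coherent information

Consider the projector on $CAB$ given by

$$\Pi'=\frac1K\sum_{x,y}|x\rangle\langle y|_C\otimes|xx\rangle\langle yy|\otimes U_xU_y^\dagger .$$

It fixes $v$. By (8), its probability $\lambda=\operatorname{Tr}\Pi'\omega$ satisfies
$$p\lambda\ge|\langle v|v_0\rangle|^2\ge1-8\delta.$$

On the other hand, $\operatorname{Tr}_C\Pi'\le\mathbb 1/K$. So $\Pi'$ has probability at most $K^{-2}$ in the state $(\mathbb 1_C/K)\otimes\omega_{AB}$. Since $\omega$ is pure, $S(CAB)_\omega=S(E_1E_2)_\Theta$. Data processing of the relative entropy under the test $\Pi'$ now gives

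$$I(\Theta)+\log K=D\big(\omega_{CAB}\,\big\|\,(\mathbb 1_C/K)\otimes\omega_{AB}\big)\ge2\lambda\log K-1 .$$

Hence
$$p\,I(\Theta)\ge(2p\lambda-p)\log K-p\ge(1-16\delta)\log K-1.$$
Together with (9), this proves the lemma. ∎
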